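# Particle production in a uniform electric field confined to a causal diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the problem of scalar particle production for an electric field that is uniform inside a causal diamond of the $(t,x)$ plane and vanishes outside it. The exact rates known for lightcone fields refer to backgrounds of infinite extent. Here the field is bounded both in time and along its own direction, and no momentum in that plane is conserved. The elementary modes of the lightcone gauge nevertheless give the Bogolubov kernel in closed form, in terms of one incomplete gamma function.

We then determine the first two terms in the distribution of occupation numbers when the electric flux $\Phi$ through the diamond is large. The imaginary part of the effective action is Schwinger's volume term plus an explicit multiple of $\ln\Phi$, which comes from the four corners. This logarithm replaces the energy dependent boundary factors and inverse power corrections proposed earlier for a field with null boundaries.

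## I. Introduction

We consider a charged scalar field of mass $m>0$ in an electric field $E_0\hat{\bf x}$ that occupies the region
$$u_1<u<u_2,\qquad v_1<v<v_2,\qquad u=t-x,\quad v=t+x .$$
This is the field between two oppositely charged sheets that separate at the speed of light, turn around and meet again. We treat it as a fixed background. Put $T=u_2-u_1$ and $L=v_2-v_1$. By boost invariance, a mode of transverse momentum ${\bf k}_\perp$ is governed by the two numbers
$$\lambda=\frac{m^2+{\bf k}_\perp^2}{qE_0},\qquad \Phi=\tfrac12 qE_0TL . \tag{1.1}$$

Srinivasan and Padmanabhan [1] recovered the effective Lagrangian of a uniform field [2] from the lightcone gauge modes. They also studied the slab $L=\infty$, for which they proposed boundary factors in the Bogolubov coefficients and corrections of order $T^{-2}$ to the effective Lagrangian. It was shown afterwards that, for a field depending on $u$ alone, the locally constant approximation is exact [3–5]. Those backgrounds are invariant under translations in $v$, so they do not reveal the finite size correction.

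Much less is known exactly when the field depends on both null coordinates. The functional representation of Ref. [6] was evaluated only approximately, and recent lightcone treatments are numerical [7]. Finite size effects have been computed for condenser plates [8] and by a multiple reflection expansion [9], which gave no correction for boundaries moving at the speed of light. The closest exact solution is that of Tanji [10] for a field filling a forward lightcone. It relies on the boost symmetry of that infinite region.

For the diamond we obtain the exact Bogolubov kernel, Eq. (3.11), and a two-term formula for all its smooth spectral sums, Eq. (4.2). In particular, the vacuum persistence probability $e^{-2\,{\rm Im}\,\Gamma}$ of each transverse mode satisfies
$$2\,{\rm Im}\,\Gamma=\frac{\Phi}{2\pi}\ln\left(1+e^{-\pi\lambda}\right)+c(\lambda)\ln\Phi+o(\ln\Phi) \tag{1.2}$$
as $\Phi\to\infty$, where
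$$c(\lambda)=\frac2\pi\int_{-\infty}^{\infty}\!d\nu\,\ln\left|1-\frac{(1-\rho)^2}{4\rho\sinh^2\pi\nu}\right|,\qquad
\rho(\nu)=\Big(\frac\lambda2\Big)^{-i\nu}e^{-\pi\nu/2}\,\frac{\Gamma(\frac12+i\nu-\frac{i\lambda}2)}{\Gamma(\frac12-\frac{i\lambda}2)} . \tag{1.3}$$
To our knowledge neither the kernel nor the logarithmic term has been given before.

Two ideas are borrowed. The use of data on two intersecting null lines is due to Ref. [3]. The extraction of a logarithm from dilation invariant problems at the corners of a phase space region is due to Landau and Widom [11,12], whose theorem we also use.

Section II fixes the gauge and the modes. Section III solves the wave equation and gives the kernel. Section IV derives its large flux behaviour and the effective action, including the sum over ${\bf k}_\perp$. Section V discusses the results.

## II. The lightcone gauge

The wave equation is $[2(D_uD_v+D_vD_u)+m^2+{\bf k}_\perp^2]\phi=0$, with $[D_v,D_u]=iqE_0/2$ inside the diamond. The opposite sign of the field gives the complex conjugate equation. We shift and rescale $u$ and $v$ so that the diamond is $0<u<1$, $0<v<\Phi$, and set
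$$\kappa=\frac\lambda2,\qquad \gamma=\frac12+i\kappa,\qquad n=e^{-2\pi\kappa},\qquad \varepsilon=e^{i\pi\gamma}=i\sqrt n . \tag{2.1}$$
We use the gauge
$$D_v=\partial_v,\qquad D_u=\partial_u+i\,\theta(u)\theta(1-u)\min\{\max(v,0),\Phi\}. \tag{2.2}$$
The equation becomes
$$\partial_vD_u\phi=i\gamma\,\phi\quad\text{(inside)},\qquad \partial_vD_u\phi=-\kappa\,\phi\quad\text{(outside)} . \tag{2.3}$$
The plane waves and the lightcone modes of Ref. [1] are, respectively,
$$e^{-ik'v}g(u),\quad g=e^{-i\kappa u/k'},\qquad\text{and}\qquad e^{-i(k'+u)v}f(u),\quad f=(1+u/k')^{-\gamma}. \tag{2.4}$$
Positive frequency means $k'>0$, and the normalization factor of a plane wave is $(4\pi|k'|)^{-1/2}$.

The in-mode $\phi_{k'}$ equals the plane wave wherever $u\le0$ or $v\le0$. Elsewhere it is the unique solution of the characteristic problem with these data. For $u\ge1$ it is the outgoing free solution. Up to a phase depending only on $k$, the Bogolubov transformation therefore has the kernel
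$$S(k,k')=\frac1{2\pi}\left|\frac k{k'}\right|^{1/2}Q(k,k'),\qquad Q(k,k')=\int_{-\infty}^\infty dv\,e^{ikv}\phi_{k'}(1,v). \tag{2.5}$$
We need it only for $kk'<0$. Let $\beta$ be the operator on $L^2(0,\infty)$ with kernel $\beta(k,p)=S(k,-p)$. The mean number of pairs and the effective action are
$$N={\rm Tr}\,\beta^\dagger\beta,\qquad 2\,{\rm Im}\,\Gamma={\rm Tr}\ln(1+\beta^\dagger\beta). \tag{2.6}$$

One symmetry will be useful. The map $\phi(u,v)\mapsto\overline{\phi(v/\Phi,\Phi u)}$ preserves the wave equation up to a gauge transformation. That transformation is constant in the quadrants to the past and to the future of the diamond, where the incoming and outgoing solutions can be read off. Applying the map to plane waves shows that
$$|S(k,k')|^2\,dk\,dk'\quad\text{is invariant under}\quad (k,k')\mapsto\Big(-\frac{\kappa}{\Phi k},-\frac{\kappa}{\Phi k'}\Big). \tag{2.7}$$

## III. Bogolubov coefficients for the confined electric field

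We first solve the problem for $L=\infty$ and then add the edge $v=\Phi$. The integral over $v<0$ in Eq. (2.5) is $-ig(1)/(k-k')$. The integral over $v>0$ is evaluated for ${\rm Im}\,k>{\rm Im}\,k'>0$, where it converges and $f$ is regular. Real momenta are reached as boundary values, after smearing with smooth wave packets. This fixes the branches of all powers. Throughout,
$$D=k-k'-1 .$$

### A. The semi-infinite field

Suppose the field fills $0<u<1$, $v>0$. For any solution put $Y(u)=\int_0^\infty dv\,e^{i(k-1+u)v}\phi(u,v)$. Integrating Eq. (2.3) by parts in $v$ gives
$$(k-1+u)Y'+\gamma Y=i\,\partial_u\phi(u,0).$$
Hence
$$Y(1)=\Big(1-\frac1k\Big)^{\gamma}Y(0)+\frac ik\int_0^1dw\,\Big(1-\frac wk\Big)^{\gamma-1}\partial_u\phi(1-w,0). \tag{3.1}$$
For a free solution, with $Y=\int_0^\infty dv\,e^{ikv}\phi$, the same step gives
$$Y(1)=e^{-i\kappa/k}\,Y(0)+\frac ik\int_0^1dw\,e^{-i\kappa w/k}\,\partial_u\phi(1-w,0). \tag{3.2}$$
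For the in-mode we have $Y(0)=i/D$ and $\phi(u,0)=g(u)$ in Eq. (3.1). The value of $Q$ for the semi-infinite field is thus
$$Q_0=-\frac{ig(1)}{k-k'}+\frac iD\Big(1-\frac1k\Big)^\gamma+\frac ik\int_0^1dw\,\Big(1-\frac wk\Big)^{\gamma-1}g'(1-w). \tag{3.3}$$

### B. The finite field

The solutions for the diamond and for the semi-infinite field agree when $v\le\Phi$. For $v>\Phi$, multiply both by $e^{i\Phi u}$ and move the origin to $v=\Phi$. The first then obeys Eq. (3.2) and the second Eq. (3.1), with the same edge values. Subtracting,
$$Q-Q_0=ie^{iD\Phi}\left[\frac{e^{-i\kappa/k}}{k-k'}-\frac{(1-1/k)^\gamma}{D}\right]+ie^{i(k-1)\Phi}\int_0^1du\;m_k(1-u)\,\partial_u\big[e^{i\Phi u}\phi(u,\Phi)\big], \tag{3.4}$$
where
$$m_k(w)=\frac1k\left[e^{-i\kappa w/k}-(1-w/k)^{\gamma-1}\right].$$

Inside the diamond write $\phi=e^{-i(k'+u)v}f(u)+\psi$. Then $\psi$ vanishes on $u=0$ and equals $a=g-f$ on $v=0$. Denote the Laplace transform by $\hat a(z)=\int_0^\infty du\,e^{izu}a(u)$, with ${\rm Im}\,z>0$. Since $\widehat{D_u\psi}=i(v-z)\hat\psi$, Eq. (2.3) is a first order equation in $v$, with solution
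$$\widehat{D_u\psi}(z,v)=-iz\,\hat a(z)\,(1-v/z)^\gamma .$$
The contribution of $\psi$ to Eq. (3.4) is a convolution evaluated at $u=1$. We obtain $Q=Q_0+Q_1+X$, with
$$Q_1=ie^{iD\Phi}\left[\frac{e^{-i\kappa/k}}{k-k'}-\frac{(1-1/k)^\gamma}{D}+\int_0^1dw\,m_k(w)f'(1-w)\right], \tag{3.5}$$
$$X=\frac{e^{ik\Phi}}{2\pi}\int dz\,e^{-iz}\,\hat m_k(z-\Phi)\,(1-\Phi/z)^\gamma\,z\,\hat a(z). \tag{3.6}$$
The contour is a horizontal line above the real axis. These formulas hold for either sign of $k$.

### C. The kernel in closed form

All the integrals reduce to the function
$$\begin{aligned}h(c)&=\frac{c^\gamma}{1+c}-\kappa\int_0^\infty d\xi\,(c+i\xi)^{\gamma-1}e^{-\kappa\xi}\\
&=\kappa c^\gamma\int_0^\infty d\xi\,e^{-\kappa c\xi}\left[e^{-\kappa\xi}-(1+i\xi)^{\gamma-1}\right].\end{aligned} \tag{3.7}$$
The first form holds for ${\rm Im}\,c\ge0$ and the second for ${\rm Re}\,c>0$. The last term of the first form equals $(i/\kappa)^{\gamma-1}e^{-i\kappa c}\,\Gamma(\gamma,-i\kappa c)$.

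Rotating the contour continues $h$ to $|\arg c|<\pi$. On each such ray $h$ is bounded at the origin and is $O(|c|^{-3/2})$ at infinity. We write $h^\sharp(c)=\overline{h(\bar c)}$ and, for real $x$ and $p>0$,
$$H(x,p)=\frac{i}{2\pi p}\,h\Big(\frac xp+i0\Big).$$

Substitute $w=-ik\xi$ in $\hat m_k$ and, for $k'=-p$, substitute $u=ip\xi$ in $\hat a$. The second form of $h$ then gives
$$\hat m_k(\zeta)=-\frac{i\,h(c)}{\kappa c^\gamma}\bigg|_{c=-k\zeta/\kappa},\qquad -iz\,\hat a(z)=c^\gamma h^\sharp(c)\Big|_{c=pz/\kappa}. \tag{3.8}$$

Now let $k>0$ and $k'=-p<0$, so that $D=k+p-1$. In Eq. (3.3) put $u=1-w$ and deform the interval into two vertical rays rising from $u=0$ and $u=1$. The first form of $h$ gives
$$\frac1{2\pi}\sqrt{\frac kp}\,Q_0=\Big(\frac pk\Big)^{i\kappa}B(k,p),\qquad B(k,p)=H(k-1,p)-e^{i\kappa/p}H(k,p). \tag{3.9}$$

To evaluate $Q_1$, apply Eq. (3.1) to the lightcone mode itself:
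$$\frac1k\int_0^1dw\,(1-w/k)^{\gamma-1}f'(1-w)=\frac{f(1)-(1-1/k)^\gamma}{D}.$$
Insert this in Eq. (3.5) and integrate the remaining exponential term by parts. The result is
$$Q_1=-\frac pk\,e^{iD\Phi}\left[\frac{ie^{-i\kappa/k}}{k+p}-\frac iD\Big(1-\frac1p\Big)f(1)-\frac{\kappa}{kp}\int_0^1du\,f(u)e^{-i\kappa(1-u)/k}\right]. \tag{3.10}$$
Since $\bar\gamma=1-\gamma$, the bracket is $\overline{Q_0(p,-k)}$. For any kernel define
$$A^\ddagger(k,p)=-e^{iD\Phi}\,\overline{A(p,k)} .$$
Using Eq. (3.8) in Eq. (3.6) and collecting terms, we arrive at the exact kernel
$$\boxed{\;\beta(k,p)=\Big(\frac pk\Big)^{i\kappa}\big[B+B^\ddagger+Z\big](k,p),\qquad Z=\frac{\varepsilon\,e^{ik\Phi}}{4\pi^2\kappa}\int_{\mathbb R+i0}\!dz\,e^{-iz}\,h\Big(\frac{k(\Phi-z)}{\kappa}\Big)h^\sharp\Big(\frac{pz}{\kappa}\Big).\;} \tag{3.11}$$
The poles of $B$ and $B^\ddagger$ at $D=0$ cancel. The substitution $z\to\Phi-\bar z$ shows that $Z^\ddagger=Z$, so $|\beta(k,p)|=|\beta(p,k)|$. The phase $(p/k)^{i\kappa}$ does not affect singular values, and we drop it.

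We also need the Mellin transform of $h$. For $0<{\rm Re}\,\sigma<\frac12$, Euler's beta integral applied to the first line of Eq. (3.7) gives
$$\int_0^\infty dc\,c^{\sigma-1}h(c)=\Gamma(\sigma+\gamma)\Gamma(1-\gamma-\sigma)\left[1-\Big(\frac i\kappa\Big)^{\sigma+\gamma-1}\frac{\Gamma(\sigma)}{\Gamma(1-\gamma)}\right].$$
Continue to $\sigma=\frac12+i(\nu-\kappa)$ and rotate the ray. With $\rho$ as in Eq. (1.3),
$$\frac i{2\pi}\int_0^\infty dr\,r^{\sigma-1}h(re^{i\vartheta})=e^{-i\vartheta\sigma}\,b(\nu),\qquad b(\nu)=\frac{\rho(\nu)-1}{2\sinh\pi\nu}. \tag{3.12}$$
From $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ we have
$$|\rho|^2=(1+n)\,\tau,\qquad \tau=\frac1{1+ns},\qquad s=e^{2\pi\nu}. \tag{3.13}$$
Since $\rho(0)=1$, the function $e^{\pi|\nu|}b(\nu)$ is bounded.

The Mellin transform diagonalizes the kernels $p^{-1}h(e^{i\vartheta}x/p)$ and, up to a reflection, $\kappa^{-1/2}h(e^{i\vartheta}k\zeta/\kappa)$. Both are therefore bounded on $L^2(0,\infty)$, with norm at most
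$$2\pi\,e^{-\vartheta\kappa}\sup_\nu e^{\pi|\nu|}|b(\nu)|, \tag{3.14}$$
and both have strong limits as $\vartheta\to\pm\pi$. These limits give the boundary values in Eq. (3.11) their meaning as operators.

## IV. Effective action for large flux

Define
$$n_1(\nu)=(1+ns)\,|b|^2,\qquad n_2(\nu)=|b|^2+n\tau . \tag{4.1}$$
As $\nu\to+\infty$ the pair $(n_1,n_2)$ tends exponentially to $(n,0)$, and as $\nu\to-\infty$ to $(0,n)$. We shall prove the following statement.

*Fix $\lambda>0$. Then $\beta$ is Hilbert–Schmidt, and its operator norm stays bounded as $\Phi\to\infty$. For every continuously differentiable $F$ on $[0,\infty)$ with $F(0)=0$,*
$$\boxed{\;{\rm Tr}\,F(\beta^\dagger\beta)=\frac{\Phi}{2\pi}F(n)+\frac{\ln\Phi}{\pi}\int_{-\infty}^\infty d\nu\,\big[F(n_1)+F(n_2)-F(n)\big]+o(\ln\Phi).\;} \tag{4.2}$$

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. We use the standard inequality [13]
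$$|{\rm Tr}\,F(A)-{\rm Tr}\,F(A')|\le\sup|F'|\;\|A-A'\|_1$$
for positive trace class operators. We take $\Phi\ge2$. Constants $C$ are independent of $\Phi$, are locally uniform in $\kappa>0$, and grow at most like a power of $\kappa$.

Choose $R\ge\max(2,\kappa)$, and let $P$ project on momenta in the interval $(\kappa/R\Phi,\,R)$. Until Sec. IV D, both $\kappa$ and $R$ are fixed.

### A. Very large and very small momenta

We first show that
$$\|\beta(1-P)\|_2^2+\|(1-P)\beta\|_2^2\le C/R . \tag{4.3}$$
Let $|k'|\ge2$ and $kk'<0$, with either sign of $k'$. Then $|D|\ge\frac12(|k|+|k'|)$. On $0\le u\le\frac32$, the functions $g-1$ and $f-1$ and their first two derivatives are $O(1/|k'|)$.

For $|k|\ge2$, rearrange Eq. (3.3) as
$$Q_0=i[g(1)-1]\Big[\frac1k-\frac1{k-k'}\Big]+i\Big[\frac{(1-1/k)^\gamma}{D}-\frac1{k-k'}\Big]+\frac ik\int_0^1dw\,\big[(1-w/k)^{\gamma-1}-1\big]g'(1-w).$$
Each term is bounded by $C|k|^{-1}(|k|+|k'|)^{-1}+Ck^{-2}|k'|^{-1}$. The same bound holds for $Q_1$, because $m_k=O(k^{-2})$ on $[0,1]$. Hence
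$$|Q_0|+|Q_1|\le C|k|^{-3/2}|k'|^{-1/2}\qquad(|k|\ge2).$$

For $|k|\le2$, use $|k^{-1}(1-w/k)^{\gamma-1}|\le|k|^{-1/2}|k-w|^{-1/2}$, and integrate the exponential part of $m_k$ once by parts. This gives
$$|Q_0|+|Q_1|\le C|k|^{-1/2}|k'|^{-1}\qquad(|k|\le2).$$

The term $X$ depends only on the values of $a$ in $[0,1]$. We may therefore multiply $a$ by a fixed smooth cutoff that equals one there and vanishes for $u\ge\frac32$. By Eqs. (3.8) and (3.14), the kernel $|k\zeta|^{1/2}\hat m_k(\zeta)$ defines a bounded operator for either sign of $k$. Also $|(1-\Phi/z)^{i\kappa}|\le1$ in the upper half plane. Since $a(0)=0$, Eq. (3.6) yields
$$\int dk\,|k|\,|X|^2\le C\int dz\,|z|\,|\hat a(z)|^2\le C\|a\|_{H^1}^2\le C/k'^2 .$$

Together these estimates give $\int_{kk'<0}dk\,|S(k,k')|^2\le C/k'^2$. The case $k'<-R$ bounds the contribution of $p>R$. By Eq. (2.7), the case $k'>R$ bounds that of $p<\kappa/R\Phi$. The outgoing momentum is covered by $|\beta(k,p)|=|\beta(p,k)|$. This proves Eq. (4.3).

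Now
$$\|\beta^\dagger\beta-\beta^\dagger P\beta\|_1=\|(1-P)\beta\|_2^2,\qquad \|P\beta\beta^\dagger P-P\beta P\beta^\dagger P\|_1\le\|\beta(1-P)\|_2^2 .$$
Replacing $\beta$ by $P\beta P$ therefore changes the trace in Eq. (4.2) by $O(1)$.

### B. The volume term

We shall use the following elementary bound. Let $\mathcal L$ be convolution on the real line with a function satisfying $|l(x)|+|l'(x)|\le Ce^{-|x|/2}$. If $J$ is a unit interval and $J'$ is a set at distance $d$ from it, then
$$\|1_J\mathcal L1_{J'}\|_1+\|1_{J'}\mathcal L1_J\|_1\le Ce^{-d/2}. \tag{4.4}$$
Indeed, $\mathcal L$ and $\mathcal L^\dagger$ map $L^2(J')$ to $H^1(J)$ with Hilbert–Schmidt norm at most $Ce^{-d/2}$, and the inclusion $H^1(J)\to L^2(J)$ is also Hilbert–Schmidt.

Consider first $Z$. Its part with $z<\Phi/2$ is a product of phases and two operators. The one with kernel $\varepsilon\kappa^{-1/2}h^\sharp(pz/\kappa)$ is bounded, by Eq. (3.14). The other has kernel $\kappa^{-1/2}h(k\zeta/\kappa)$, where $\zeta=\Phi-z>\Phi/2$ and, after applying $P$, $k>\kappa/R\Phi$.

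In the variables $\ln(k\Phi/\kappa)$ and $-\ln(\zeta/\Phi)$, this second operator is convolution with $e^{x/2}h(e^x)$. It acts between oppositely directed half lines whose overlap has length $\ln2R$, so Eq. (4.4) bounds its trace norm by $C\ln 2R$. The part with $z>\Phi/2$ is the image of the first under $\ddagger$, which preserves singular values. Thus
$$\|PZP\|_1\le C\ln2R . \tag{4.5}$$

Next remove the pole from $H$ by setting
$$G(x,p)=H(x,p)-\frac{i\varepsilon}{2\pi}\frac{\theta(-x)}{x+p}.$$
Then, exactly,
$$B+B^\ddagger=K+\delta_1+\delta_2+\delta_1^\ddagger+\delta_2^\ddagger, \tag{4.6}$$
where
$$K=\frac{\varepsilon}{2\pi}\,\theta(1-k)\theta(1-p)\int_0^\Phi dv\,e^{iDv},$$
$$\delta_1=G(k-1,p),\qquad \delta_2=\frac{i\varepsilon}{2\pi}\frac{\theta(1-k)\theta(p-1)}{k+p-1}-e^{i\kappa/p}H(k,p).$$
The term $\delta_1$ belongs to the past corner $(u,v)=(0,0)$ and $\delta_2$ to the side corner $(1,0)$. Their images under $\ddagger$ belong to the opposite corners.

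Apart from the phase $e^{i\kappa/p}$, these terms are restrictions of three homogeneous kernels: $G(x,p)$, $1/(k+x)$ with $x>0$, and $H(k,p)$ with $k>0$. By the first line of Eq. (3.7), each has the form $l(x/p)/p$ on a half line, with $|l(c)|+|c\,l'(c)|\le C/(1+|c|)$. In logarithmic variables they are bounded convolutions to which Eq. (4.4) applies. With Eq. (4.3) and the bound on $Z$, this proves the first two assertions of the statement.

We also have $\|K-PKP\|_1\le C\sqrt n$. This follows by rescaling, because the kernel $e^{ikv}$ on $(0,1)\times(0,1)$ is trace class. Up to $O(1)$ in Eq. (4.2), we may now replace $\beta$ by $\beta_1$, where
$$\beta_\eta=K+\eta\Delta,\qquad \Delta=P(\delta_1+\delta_2+\delta_1^\ddagger+\delta_2^\ddagger)P,\qquad 0\le\eta\le1 .$$

Putting $p=1-y$ shows that the singular values of $K$ are $\sqrt n\,\mu_j$. Here $\mu_j$ are the eigenvalues of the kernel $\sin[\Phi(k-y)/2]/\pi(k-y)$ on $(0,1)$. The Landau–Widom theorem [11] states that, for $F_0(0)=0$,
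$$\sum_jF_0(\mu_j)=\frac\Phi{2\pi}F_0(1)+\frac{\ln\Phi}{\pi^2}\int_0^1d\mu\,\frac{F_0(\mu)-\mu F_0(1)}{\mu(1-\mu)}+o(\ln\Phi).$$
It extends from polynomials to $F_0\in C^1[0,1]$ because $\sum_j\mu_j(1-\mu_j)=O(\ln\Phi)$. Take $F_0(\mu)=F(n\mu^2)$, symmetrize under $\mu\to1-\mu$, and substitute $\mu=\tau(\nu)$. This gives
$${\rm Tr}\,F(K^\dagger K)=\frac\Phi{2\pi}F(n)+\frac{\ln\Phi}\pi\int d\nu\,\big[F(n\tau^2)+F(n(1-\tau)^2)-F(n)\big]+o(\ln\Phi). \tag{4.7}$$

### C. The corner terms

With $\Lambda(A)=AF'(A^\dagger A)$, we have
$${\rm Tr}\,F(\beta_1^\dagger\beta_1)-{\rm Tr}\,F(K^\dagger K)=2\,{\rm Re}\int_0^1d\eta\;{\rm Tr}\big[\Delta^\dagger\Lambda(\beta_\eta)\big]. \tag{4.8}$$
Since $\beta_\eta^\ddagger=\beta_\eta$, the terms $\delta_j$ and $\delta_j^\ddagger$ contribute equally.

Cut $P\delta_1P$ into cells $r<p<er$, and $P\delta_2P$ into cells $r<k<er$. Each has $\ln\Phi+O(1)$ cells, and by Eq. (4.4) every cell has trace norm at most $C$. To accuracy $o(\ln\Phi)$, it is therefore enough to find the contribution of one cell in the limit
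$$r\to0,\qquad r\Phi\to\infty .$$

Write $\psi_r(x)=r^{-1/2}\psi(x/r)$. We embed incoming wave functions by $U_j$ and outgoing ones by $U_j'$, where
$$U_1\psi=\psi_r(p),\qquad U_1'\psi=\psi_r(k-1),$$
$$U_2(\psi,\tilde\psi)=\psi_r(1-p)+e^{-i\kappa/p}\tilde\psi_r(p),\qquad U_2'\psi=\psi_r(k).$$
Functions of $x=k-1$ or $y=1-p$ are defined on the whole line, and the results are restricted to positive momenta. These maps are uniformly bounded, and $U^\dagger U\to1$ strongly for each of them. The limiting operators are
$$\mathcal B_1^\eta=\frac{i\varepsilon}{2\pi}\frac{\theta(-x)}{x+p+i0}+\eta\,G(x,p),\qquad
\mathcal B_2^\eta=\left(\frac{i\varepsilon}{2\pi}\frac{\theta(y)+\eta\,\theta(-y)}{k-y+i0},\;-\eta\,H(k,p)\right).$$
We claim that, strongly,
$$\beta_\eta U_j-U_j'\mathcal B_j^\eta\to0,\qquad \beta_\eta^\dagger U_j'-U_j\mathcal B_j^{\eta\dagger}\to0 . \tag{4.9}$$

All operators are uniformly bounded, so it suffices to test on smooth functions with compact support away from zero. After rescaling, $P$ tends to the identity and the range of the $v$ integral in $K$ becomes $(0,r\Phi)\to(0,\infty)$. This produces the terms displayed in $\mathcal B_j^\eta$. Every other term is of one of three kinds.

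1. A homogeneous kernel acts on a vector concentrated away from the point where that kernel is singular. Its Hilbert–Schmidt norm on the support of the vector is $O(\sqrt r)$, so the term vanishes.

2. A homogeneous kernel acts on a vector concentrated at its singular point, but with an uncancelled phase. Calling the momentum $p$, this phase is $\pm\Phi p$, $\pm\kappa/p$ or $\pm(\Phi p-\kappa/p)$. After rescaling, its derivative has no zero and tends to infinity, so the vector tends weakly to zero. The rescaled kernel is a fixed Hilbert–Schmidt operator on the support of the vector. The term therefore vanishes in norm.

3. The operator $K$ acts on $e^{-i\kappa/p}\tilde\psi_r(p)$. The phase $pv-\kappa/p$ has no stationary point for $v\ge0$. One integration by parts bounds the squared norm by $C\int_0^\infty dv\,(v+\kappa/r)^{-2}$, which tends to zero.

This proves Eq. (4.9). Iterating it and approximating $F'$ uniformly by polynomials gives $U_j'^\dagger\Lambda(\beta_\eta)U_j\to\Lambda(\mathcal B_j^\eta)$ strongly.

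By Eq. (4.4), a cell differs by $o(1)$ in trace norm from $U_j'\delta^0U_j^\dagger$. Here $\delta^0$ is the fixed trace class operator $\mathcal B_j^1-\mathcal B_j^0$, restricted to $1<p<e$ for $j=1$ and to $1<k<e$ for $j=2$. The contribution of the cell to the trace in Eq. (4.8) thus tends to ${\rm Tr}[\delta^{0\dagger}\Lambda(\mathcal B_j^\eta)]$.

The operators $\mathcal B_j^\eta$ commute with dilations. Their Mellin symbols $\hat{\mathcal B}_j^\eta(\nu)$ are a column for $j=1$ and a row for $j=2$. The trace of a convolution over a unit interval is $\int d\nu/2\pi$ times its symbol. After the integration over $\eta$, one cell contributes
$$\frac1{2\pi}\int d\nu\,\Big[F\big(|\hat{\mathcal B}_j^1|^2\big)-F\big(|\hat{\mathcal B}_j^0|^2\big)\Big]. \tag{4.10}$$

The symbols follow from Eq. (3.12) and from
$$\frac i{2\pi}\int_0^\infty\frac{c^{\sigma-1}dc}{c-1+i0}=\tau,\qquad \frac i{2\pi}\int_0^\infty\frac{c^{\sigma-1}dc}{1-c+i0}=1-\tau,\qquad \left|\frac1{2\pi}\int_0^\infty\frac{c^{\sigma-1}dc}{1+c}\right|^2=\tau(1-\tau).$$
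Since $\mathcal B_1^1=H$ has the components $b$ and $e^{-i\pi\sigma}b$, we find
$$|\hat{\mathcal B}_1^0|^2=n(1-\tau)^2,\qquad |\hat{\mathcal B}_1^1|^2=(1+ns)|b|^2=n_1,$$
$$|\hat{\mathcal B}_2^0|^2=n\tau^2,\qquad |\hat{\mathcal B}_2^1|^2=n\tau^2+n\tau(1-\tau)+|b|^2=n_2 .$$
Multiply Eq. (4.10) by $2\ln\Phi$, sum over $j=1,2$ and add Eq. (4.7). The terms containing $n\tau^2$ and $n(1-\tau)^2$ cancel, and Eq. (4.2) follows. The local problem at the past corner is the forward lightcone problem considered in Ref. [10].

### D. The effective action

Using Eq. (3.13), one verifies that
$$1+n_1=(1+ns)\frac{|1-s\rho|^2}{(1-s)^2},\qquad 1+n_2=\frac{|s-\rho|^2}{(1-s)^2}.$$
It follows that
$$\frac{(1+n_1)(1+n_2)}{1+n}=\left|\frac{(1-s\rho)(1-s/\rho)}{(1-s)^2}\right|^2=\left|1-\frac{b^2}{\rho}\right|^2 . \tag{4.11}$$
The choice $F(x)=\ln(1+x)$ in Eq. (4.2) now gives Eqs. (1.2) and (1.3). The choice $F(x)=x$ gives the mean number of pairs. More generally, $F(x)=\ln[1+(1-z)x]$ with $0\le z\le1$ gives $-\ln\sum_jP_jz^j$, where $P_j$ is the probability of producing $j$ pairs.

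For large $\kappa$ and $|\nu|\le\kappa/2$, Stirling's formula gives
$$\frac{d\ln\rho}{d\nu}=i\ln(1-\nu/\kappa)+O(\kappa^{-2}).$$
So $|\rho-1|\le C_0|\nu|(1+|\nu|)/\kappa$ in this range, with $C_0$ an absolute constant, and $\kappa(\rho-1)\to-i\nu^2/2$. Outside this range $|b|\le C_0e^{-\pi|\nu|}$. In particular, the supremum in Eq. (3.14) stays bounded, and $\int d\nu\,|b|^2=O(\kappa^{-2})$. The terms in Eq. (4.1) that contain $n$ contribute $O(\kappa n)$ to $c$. Hence
$$c(\lambda)\sim\frac2\pi\int_{-\infty}^\infty\frac{\nu^4\,d\nu}{16\kappa^2\sinh^2\pi\nu}=\frac1{30\pi^2\lambda^2}\qquad(\lambda\to\infty). \tag{4.12}$$

Lowest order perturbation theory provides an independent check. For a pair with rapidity difference $\Theta$, the amplitude has modulus $|q\tilde E\tanh(\Theta/2)|$, where $\tilde E$ is the Fourier transform of the field. The mean rapidity of the pair covers a range $\ln\Phi+O(1)$, over which $|q\tilde E|^2$ averages to $\lambda^{-2}\,{\rm sech}^4(\Theta/2)$. The coefficient of $\ln\Phi$ is then
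$$\frac1{16\pi^2\lambda^2}\int d\Theta\,\tanh^2\frac\Theta2\;{\rm sech}^4\frac\Theta2=\frac1{30\pi^2\lambda^2},$$
in agreement with Eq. (4.12).

To sum over ${\bf k}_\perp$ we need a bound that is uniform for large $\kappa$. Let $\kappa\ge2$, and take $R$ to be a power of $\kappa$ so large that the right side of Eq. (4.3) is $O(\kappa^{-2})$. Write $P\beta P=K+\Delta'$. The estimates of Sec. IV B bound $\|\Delta'\|_1$ by a power of $\kappa$ times $\ln\Phi$. We claim also that
$$\|\Delta'\|_2^2\le C_0\,\kappa^{-2}\ln(\kappa\Phi). \tag{4.13}$$

For each $\delta_j$, the squared norm is at most $\ln(R^2\Phi/\kappa)$ times the squared $L^2$ norm of its symbol. The components of these symbols are $b$, a function of modulus $[n\tau(1-\tau)]^{1/2}$, and
$$\varepsilon\left[\frac{1-\rho}{1-1/s}-1+\tau\right].$$
Their squared norms are $O(\kappa^{-2})$, $O(n)$ and $O(\kappa n)$ respectively.

The factorization used for Eq. (4.5) gives
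$$\|PZP\|_2^2\le C_0\int_{1/2R}^\infty dc\,|h(c)|^2\ln(2Rc).$$
This is $O(\kappa^{-2}\ln\kappa)$, because $\int_0^\infty|h|^2dc=2\pi\int|b|^2d\nu$ and $|h|\le Cc^{-3/2}$ for $c\ge1$. Finally, $K-PKP$ carries the factor $\sqrt n$. This proves Eq. (4.13).

Passing from $K$ to $K+\Delta'$ changes ${\rm Tr}\ln(1+K^\dagger K)$ by at most $2\sqrt n\,\|\Delta'\|_1+\|\Delta'\|_2^2$. That trace itself differs from the volume term by at most $C_0\,n\sum_j\mu_j(1-\mu_j)$. Consequently
$$\left|2\,{\rm Im}\,\Gamma-\frac\Phi{2\pi}\ln(1+n)\right|\le C_0\,\kappa^{-2}\ln(\kappa\Phi).$$
On compact sets of $\kappa>0$ the left side is uniformly $O(\ln\Phi)$.

We may therefore integrate Eq. (1.2) over $d^2{\bf k}_\perp/(2\pi)^2=qE_0\,d\lambda/4\pi$ by dominated convergence. Per unit transverse area $A_\perp$, the result is
$$\boxed{\;\frac{{\rm Im}\,\Gamma_{\rm tot}}{A_\perp}=\frac{TL}2\,\frac{(qE_0)^2}{16\pi^3}\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j^2}e^{-j\pi m^2/qE_0}+\frac{qE_0}{8\pi}\,\ln\Phi\int_{m^2/qE_0}^\infty\! d\lambda\,c(\lambda)+o(\ln\Phi).\;} \tag{4.14}$$
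The first term is the area of the diamond times the standard effective Lagrangian. For $qE_0\ll m^2$, the coefficient of $\ln\Phi$ is asymptotic to $(qE_0)^2/240\pi^3m^2$.

## V. Conclusions

The lightcone modes solve the pair production problem for a field of finite duration and finite length, with no conserved longitudinal momentum. The kernel (3.11) holds at every field strength and every size. For large flux it yields the volume term and the first correction for all smooth spectral sums.

Equation (4.2) also fixes the occupation numbers. Any small fixed interval around $e^{-\pi\lambda}$ contains $\Phi/2\pi+O(\ln\Phi)$ eigenvalues of $\beta^\dagger\beta$. Only $O(\ln\Phi)$ eigenvalues lie away from both this value and zero. The energy dependent factors proposed in Ref. [1] are therefore absent.

The durations $T$ and $L$ enter only through their product. Letting $L\to\infty$ at any fixed $T$ gives the standard rate per unit volume with no $T^{-2}$ term, in agreement with Refs. [3–5]. The actual finite size correction is the logarithm in Eq. (4.14). Each corner emits pairs at a constant rate per unit rapidity, over a rapidity range $\ln\Phi$. For weak fields this correction is suppressed only by a power of $qE_0/m^2$, whereas the volume term is exponentially small.

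The logarithm was derived for sharp edges, and we make no claim about smoothed ones. We have not determined the terms of lower order than $\ln\Phi$, or the real part of $\Gamma$. Spinor fields need a separate argument, since their effective action is singular when an occupation number approaches one.
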